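\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[top=25mm, bottom=30mm, left=30mm, right=30mm]{geometry}

\newtheorem{df}{\bf Definition}[section]
\newtheorem{thm}[df]{\bf Theorem}
\newtheorem{lem}[df]{\bf Lemma}
\newtheorem{prop}[df]{\bf Proposition}
\newtheorem*{prob}{\bf The Stability Problem}
\newtheorem{thmA}{\bf Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{\bf Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

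\title{\bf Haag, Kastler and Trych-Pohlmeyer's stability problem\\ for arbitrary stationary states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1974, Haag, Kastler and Trych-Pohlmeyer derived the KMS condition from stability under small perturbations of the dynamics, assuming strong forms of asymptotic abelianness and clustering. We determine the stable states of an arbitrary unital C$^*$-dynamical system: they are exactly the norm limits of microcanonical states. No ergodicity, symmetry or factoriality is assumed. In particular, a weakly mixing state is stable if and only if it is a KMS state or an isolated pure eigenstate. The proof combines an idea from Isono's work on pointwise inner automorphisms with the noncommutative Grothendieck inequality.
\end{abstract}

\section{Introduction}

Let $A$ be a unital C$^*$-algebra and $\alpha$ a pointwise norm continuous flow on $A$ with generator $\delta$. For $h\in A_\sa$, let $\alpha^h$ be the flow generated by $\delta+\ri[h,\,\cdot\,]$. A stationary (that is, $\alpha$-invariant) state $\varphi$ is called \textit{stable} if for every $h\in A_\sa$ there are $\alpha^{\lambda h}$-stationary states $\varphi_\lambda$, $\lambda\in\R$, such that
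$$\lim_{\lambda\to0}\|\varphi_\lambda-\varphi\|=0.$$
This notion goes back to Haag, Kastler and Trych-Pohlmeyer \cite{HKT74,HT77}, who proposed it as the physical reason behind the KMS condition.

There are two familiar sources of stable states. On a matrix algebra, they are the states whose density is a function of the Hamiltonian; see \cite{LAG75} for finite classical systems. On any algebra, KMS states are stable by Araki's perturbation theory \cite{Ar73}. The theorem of \cite{HKT74} says that a stable state must be a KMS state or a state of zero temperature, provided that it clusters well and that the system is \textit{$L^1$-asymptotically abelian}:
$$\int_\R\|[\alpha_t(x),y]\|\,dt<\infty\quad\text{for all $x,y$ in a dense $\ast$-subalgebra}.$$
Bratteli, Kishimoto and Robinson weakened the clustering assumption and related the stability of ground states to a spectral gap \cite{BKR78}; see \cite[Section 5.4.2]{BR97}. These hypotheses on the long time behavior have been verified mainly for quasi-free models, and the later derivations that we know, up to the recent \cite{Na25}, retain hypotheses of this kind. This leaves the following question.

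\begin{prob}
Determine the stable states of $(A,\alpha)$ without any assumption on the dynamics or on the state. In particular, to what extent does stability force the KMS condition?
\end{prob}

The corresponding question for a different principle, complete passivity, was answered by Pusz and Woronowicz \cite{PW78}. For stability the answer must be different, since it has to contain all functions of a finite dimensional Hamiltonian. There are even stable type III factor states on UHF algebras that are disjoint from every KMS state, see Appendix \ref{Examples}.

We solve the problem in terms of Boltzmann's ensemble. Let $(\pi,H)$ be a covariant representation, so that $\pi\circ\alpha_t=\Ad(e^{\ri tH})\circ\pi$. Let $F$ be the von Neumann algebra generated by $\pi(A)$ and the unitaries $e^{\ri tH}$. Let $I\subset\R$ be a bounded open interval and put $p:=1_I(H)$. If $\tau$ is a normal tracial state on $pFp$, we call
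$$\varphi(x):=\tau(p\pi(x)p),\quad x\in A,$$
a \textit{microcanonical state} with window $I$. It is stationary. When $F$ is a factor, it has a semifinite trace $\Tr$, and the formula reads $\varphi(x)=\Tr(1_I(H)\pi(x))/\Tr(1_I(H))$.

Our main result is the following. We write $x\varphi:=\varphi(\,\cdot\,x)$ and $\varphi x:=\varphi(x\,\cdot\,)$.

\begin{thmA}\label{thmA}
For any stationary state $\varphi$ of $(A,\alpha)$, the following are equivalent.
\begin{enumerate}
\item The state $\varphi$ is stable.
\item The state $\varphi$ is a norm limit of microcanonical states.
\item Every bounded sequence $(x_n)_n$ in $\Dom\delta$ with $\|\delta(x_n)\|\to0$ satisfies $\|x_n\varphi-\varphi x_n\|\to0$.
\item We have $\sup_{t\in\R}\|\varphi\circ\alpha^h_t-\varphi\|\to0$ as $\|h\|\to0$.
\end{enumerate}
\end{thmA}

Microcanonical states are in turn built from three explicit kinds of states.

\begin{thmA}\label{thmB}
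If $A$ is separable, every microcanonical state is a barycenter of microcanonical states with the same window for which $F$ is a factor.

Let $\varphi$ be any microcanonical state for which $F$ is a factor. Put $M:=\pi(A)''$ and consider the closed group $\Lambda:=\{t\in\R\mid e^{\ri tH}\in M\}$.
\begin{enumerate}
\item If $\Lambda=\{0\}$, then $\varphi$ is a $\beta$-KMS state for some $\beta\in\R$.
\item If $\Lambda=\R$, then $M=F$ is a semifinite factor and $\varphi$ is the normalized trace of the finite projection $1_I(H)\in M$.
\item If $\Lambda=(2\pi/E_0)\Z$ with $E_0>0$, put $H_0:=E_0\lfloor H/E_0\rfloor$, so that $H-H_0\in M$. There is $\beta\in\R$ such that $\varphi$ is a finite convex combination of normal states, each of which is carried by an invariant projection $e\in M$ and is $\beta$-KMS on $eMe$ for the periodic flow $\Ad(e^{\ri tH_0})$.
\end{enumerate}
\end{thmA}

A stationary state is \textit{weakly mixing} if the only eigenvectors of its GNS Hamiltonian are the multiples of the cyclic vector. For such states we obtain the KMS condition with no form of asymptotic abelianness, in time or in space, and with no rate of clustering.

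\begin{corA}\label{corC}
A weakly mixing state is stable if and only if either it is a $\beta$-KMS state for some $\beta\in\R$, or it is pure and $0$ is isolated in the spectrum of its GNS Hamiltonian.
\end{corA}

Theorem \ref{thmA} also describes the stationary states of a generic perturbation.

\begin{thmA}\label{thmD}
Let $(\pi,H)$ be a covariant representation on a separable Hilbert space and put $M:=\pi(A)''$. There is a dense $G_\delta$ set $\mathcal G\subset A_\sa$ such that, for $h\in\mathcal G$, every normal $\alpha^h$-stationary state on $M$ is a norm limit of microcanonical states of $(A,\alpha^h)$. If $M\rtimes_\alpha\R$ is a factor, then one of the following holds.
\begin{enumerate}
\item The flow $\alpha$ has a normal KMS state. For every $h\in\mathcal G$, the flow $\alpha^h$ is ergodic on $M$, and the time averages of any normal state converge in norm to its normal KMS state.
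\item For every $h\in\mathcal G$, the flow $\alpha^h$ has no normal stationary state.
\end{enumerate}
\end{thmA}

The next consequence is a form of the zeroth law of thermodynamics.

\begin{corA}\label{corE}
For $j=1,2$, let $\omega_j$ be a $\beta_j$-KMS state of $(A_j,\alpha^{(j)})$ that generates a type $\rm III_1$ factor with separable predual. Put $\alpha:=\alpha^{(1)}\otimes\alpha^{(2)}$. If $\beta_1\neq\beta_2$, then for a dense $G_\delta$ set of couplings $h\in(A_1\otimes_{\min}A_2)_\sa$, no $\alpha^h$-stationary state is normal with respect to $\omega_1\otimes\omega_2$.
\end{corA}

Our definition of stability uses all $h\in A_\sa$, whereas the theorem of \cite{BKR78} needs only a first order condition on a dense subalgebra. So Corollary \ref{corC} does not formally contain that theorem. In Theorem \ref{thmA}, strictly local perturbations would not suffice in item (1), see Appendix \ref{Examples}. In item (4) any dense subspace of perturbations suffices, by continuity in $h$ for fixed $t$.

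The main implication is (1)$\Rightarrow$(2), and its starting point comes from Isono's work on the Haagerup--St\o rmer conjecture \cite[Section 3]{Is23}. There, each state in a one-parameter family $\varphi_{a^p}$ comes with an intertwiner, and nothing relates the intertwiners to each other. Measurable selection produces two parameters whose intertwiners overlap, and the overlap yields an intertwiner for the algebra generated by both flows. A commutative relative of this argument appears in \cite{PS71}. Stability is a pointwise hypothesis of the same kind: each perturbation comes with some invariant vector. We obtain overlapping vectors from Baire's theorem, and we prove a quantitative version of Isono's overlap argument for flows that commute only approximately (Lemma \ref{key-lemma}). As in \cite{Is23}, this leads to information on asymptotic centralizers. We then use the noncommutative Grothendieck inequality to transfer this information to the crossed product, where it produces a trace.

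Several other ingredients have predecessors. The use of semicontinuity and Baire category follows Simon \cite{Si95} and Marrakchi and Vaes \cite{MV23}; for modular flows, Theorem \ref{thmD}(1) gives the ergodic states of \cite{MV23} by perturbations of arbitrarily small norm. Asymptotically invariant elements for flows with full Connes spectrum are studied in \cite{HM26}. A comparison of operator norms and Hilbert norms on narrow spectral bands, for ergodic modular flows, appears in \cite{Op26}. The relation between KMS states and scaled traces on crossed products is classical \cite{Ta03,KK96}, and its microcanonical reading is used in \cite{CPW23}. The trichotomy of Theorem \ref{thmB} parallels Sarig's cocycle reduction theorem \cite{Sa04}.

\tableofcontents

\section{Preliminaries}\label{Preliminaries}

Throughout, $(\pi,H)$ is a covariant representation, for example the GNS representation of a stationary state, and $M:=\pi(A)''$. We omit $\pi$ from the notation and extend all flows $\alpha^h$ to $M$. A state on $A$ is \textit{normal} if it extends to a normal state on $M$. By Kaplansky's theorem, a normal functional has the same norm on $A$ and on $M$.

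For $\beta\in\R$, a stationary state $\varphi$ is \textit{$\beta$-KMS} if $\varphi(xy)=\varphi(y\alpha_{\ri\beta}(x))$ on a dense invariant $\ast$-subalgebra of entire elements. In this case each $\alpha^h$ has a $\beta$-KMS state $\varphi^h$ that is normal with respect to $\varphi$, and $\|\varphi^h-\varphi\|\to0$ as $\|h\|\to0$ \cite{Ar73}, \cite[Section 5.4.1]{BR97}. For $\beta=0$, the state $\varphi$ is a trace and $\varphi^h=\varphi$. In particular, KMS states are stable.

\subsection*{Standard forms and bounded perturbations}

Let $(L^2(M),J,L^2(M)^+)$ be the standard form and write $\xi x:=Jx^*J\xi$. Each $\psi\in M_*^+$ has a unique vector $\xi_\psi\in L^2(M)^+$, and
\begin{equation}\label{PS}
\|\xi_\varphi-\xi_\psi\|^2\leq\|\varphi-\psi\|\leq\|\xi_\varphi-\xi_\psi\|\,\|\xi_\varphi+\xi_\psi\|,
\end{equation}
see \cite[Section IX.1]{Ta03}. Let $e^{\ri tL}$ be the canonical implementation of $\alpha$. For $x\in M$, put
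$$D(x):=x-Jx^*J,\quad\text{so that}\quad D(x)\xi=x\xi-\xi x.$$
Then $\|D(x)\|\leq2\|x\|$ and $e^{\ri tL}D(x)e^{-\ri tL}=D(\alpha_t(x))$. Hence for $x\in\Dom\delta$, the operator $D(x)$ preserves $\Dom L$, and on this domain
\begin{equation}\label{commutator}
\ri[L,D(x)]=D(\delta(x)).
\end{equation}

For $h\in A_\sa$, we have $\alpha_t^h=\Ad(u_t)\circ\alpha_t$, where the unitaries $u_t\in A$ satisfy $u_{s+t}=u_s\alpha_s(u_t)$ and $\frac{d}{dt}u_t=\ri u_t\alpha_t(h)$. The canonical implementation of $\alpha^h$ is generated by $L_h:=L+D(h)$, see \cite{DJP03}. Let $P_h$ be the projection onto $\ker L_h$. By the mean ergodic theorem, $P_h$ preserves $L^2(M)^+$. A functional $\psi\in M_*^+$ is $\alpha^h$-invariant if and only if $P_h\xi_\psi=\xi_\psi$.

\begin{lem}\label{lem-distance}
Let $\varphi$ be a normal state with vector $\xi$, and let $d(h)$ be the distance from $\varphi$ to the set of all $\alpha^h$-stationary states on $A$.
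\begin{enumerate}
\item We have $\|\xi-P_h\xi\|^2\leq\sup_t\|\varphi\circ\alpha_t^h-\varphi\|\leq2d(h)\leq8\|\xi-P_h\xi\|$.
\item For every $\zeta\in L^2(M)$, the function $h\mapsto\|P_h\zeta\|$ is upper semicontinuous on $A_\sa$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The vector of $\varphi\circ\alpha^h_{-t}$ is $e^{\ri tL_h}\xi$, so the first inequality follows from \eqref{PS} by averaging over $t$. The second is the triangle inequality. The third is trivial if $P_h\xi=0$. Otherwise $P_h\xi/\|P_h\xi\|$ lies within $2\|\xi-P_h\xi\|$ of $\xi$ and defines an $\alpha^h$-stationary state, so \eqref{PS} applies.

(2) We have $\|P_h\zeta\|=\inf_{n\geq1}\|(1+\ri nL_h)^{-1}\zeta\|$, and each resolvent is norm continuous in $h$.
\end{proof}

Thus a normal stationary state with vector $\xi$ is stable if and only if $P_{\lambda h}\xi\to\xi$ as $\lambda\to0$, for every $h\in A_\sa$.

\subsection*{Spectral subspaces and crossed products}

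For $k\in L^1(\R)$, put $\alpha_k(x):=\int k(t)\alpha_t(x)\,dt$ and $\hat k(E):=\int k(t)e^{\ri tE}dt$. The spectrum $\Sp(x)$ is the smallest closed set such that $\alpha_k(x)=0$ whenever $\hat k$ vanishes near it. If $\Sp(x)$ is compact and $\hat k=1$ near it, then $\alpha_k(x)=x$. For $f\in C_c^\infty(\R)$, let $\check f$ be the Schwartz function with $f(E)=\int\check f(t)e^{\ri tE}dt$.

Put $N:=M\rtimes_\alpha\R$. It is generated by $M$ and a unitary group $e^{\ri tK}$ that implements $\alpha$. If $M$ acts on a Hilbert space $\mathcal H$ and $e^{\ri tH'}$ is any implementation of $\alpha$ there, then $N$ is realized on $\mathcal H\otimes L^2(\R,ds)$ by
\begin{equation}\label{realization}
x\mapsto x\otimes1,\qquad e^{\ri tK}\mapsto e^{\ri tH'}\otimes e^{\ri ts}.
\end{equation}
The dual action $\theta$ translates the variable $s$. It satisfies $\theta_r(K)=K-r$, and its fixed point algebra is $M$. Replacing $K$ by $K+h$ identifies $N$ with $M\rtimes_{\alpha^h}\R$. We write
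$$p_I:=1_I(K),\qquad N_I:=p_INp_I.$$
For $x\in A$ and $f,g\in C_c^\infty(\R)$, a change of variables gives
\begin{equation}\label{kernel}
f(K)xg(K)=\int\alpha_{k_t}(x)e^{\ri tK}dt,\qquad k_t(r):=\check f(r)\check g(t-r).
\end{equation}
The support of $\hat k_t$ is contained in $\supp f-\supp g$, and $t\mapsto\alpha_{k_t}(x)$ is norm continuous and rapidly decreasing.

The \textit{Connes spectrum} $\Gamma(\alpha)$ is the intersection of the spectra of $\alpha|_{eMe}$ over all nonzero invariant projections $e\in M$. It is a closed subgroup of $\R$. The algebra $N$ is a factor if and only if $\alpha$ is ergodic on the center of $M$ and $\Gamma(\alpha)=\R$, see \cite{CT77} and \cite[Section XI.2]{Ta03}.

\subsection*{The noncommutative Grothendieck inequality}

We use the following form of the theorem of Pisier and Haagerup.

\begin{thm}[{\cite{Pi78}, \cite[Appendix]{Ha85}}]\label{thm-GT}
Let $T$ be a bounded linear map from a C$^*$-algebra $B$ into a Hilbert space. There are states $\psi_1,\psi_2$ on $B$ such that
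$$\|Tx\|^2\leq\|T\|^2\big(\psi_1(x^*x)+\psi_2(xx^*)\big),\quad x\in B.$$
\end{thm}

\section{Proof of Theorem \ref{thmA}: (1)$\Rightarrow$(2)}

In this section $\varphi$ is a normal stationary state and $\xi\in\ker L$ is its vector. The first lemma is the overlap argument. If $x$ is almost invariant and $\xi$ is close to an invariant vector of a flow perturbed in the direction of $x$, then $x$ almost commutes with $\xi$. The lemma allows an additional perturbation $\delta(y)$, which may be much larger than the one in the direction of $x$.

\begin{lem}\label{key-lemma}
Let $x,y\in\Dom\delta$ be self-adjoint with $\|x\|\leq1$. Let $r,\lambda>0$ and put $h:=\delta(y)+rx$. Then
$$\|x\xi-\xi x\|^2\leq4\|\xi-P_{\lambda h}\xi\|+\frac1r\Big(\frac{2\|\delta(x)\|}{\lambda}+4\|y\|\,\|\delta(x)\|+8\lambda\|y\|\,\|h\|\Big).$$
\end{lem}
\begin{proof}
Put $X:=D(x)$, $Y:=D(y)$ and $\zeta:=P_{\lambda h}\xi$. By \eqref{commutator} and $L\xi=0$, we have $X\xi\in\Dom L$ and $\|LX\xi\|\leq2\|\delta(x)\|$. The vector $\zeta$ lies in $\Dom L$, has norm at most $1$, and satisfies
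$$L\zeta=-\lambda D(h)\zeta=-\lambda\big(\ri[L,Y]+rX\big)\zeta.$$
In particular $\|L\zeta\|\leq2\lambda\|h\|$. Pairing the equation with $X\xi$ gives
$$r|\langle X\zeta,X\xi\rangle|\leq\lambda^{-1}|\langle\zeta,LX\xi\rangle|+|\langle Y\zeta,LX\xi\rangle|+|\langle YL\zeta,X\xi\rangle|.$$
The three terms on the right are bounded by the three terms in the bracket of the statement. Finally, $\|X\xi\|^2\leq|\langle X\zeta,X\xi\rangle|+4\|\xi-\zeta\|$.
\end{proof}

Next we turn the pointwise hypothesis into a uniform one. Baire's theorem is applied in the closure of the range of $\delta$, so that the resulting ball has a center to which Lemma \ref{key-lemma} applies.

\begin{lem}\label{lem-uniform}
If $\varphi$ is stable, then
$$\lim_{\eta\to0}\ \sup\big\{\|x\xi-\xi x\|\ \big|\ x\in\Dom\delta,\ \|x\|\leq1,\ \|\delta(x)\|\leq\eta\big\}=0.$$
\end{lem}
\begin{proof}
It suffices to consider self-adjoint $x$. For any $x\in A_\sa$ and $\lambda\neq0$, the vector $D(x)P_{\lambda x}\xi=-\lambda^{-1}LP_{\lambda x}\xi$ is orthogonal to $\ker L$. Letting $\lambda\to0$, we get
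\begin{equation}\label{firstorder}
P_0D(x)\xi=0.
\end{equation}

Fix $\varepsilon>0$. Let $\mathcal E\subset A_\sa$ be the norm closure of $\{\delta(y)\mid y=y^*\in\Dom\delta\}$, and put
$$\mathcal E_n:=\{h\in\mathcal E\mid\|\xi-P_{\lambda h}\xi\|\leq\varepsilon\ \text{ for all }0<\lambda\leq1/n\}.$$
Since $\|\xi-P_{\lambda h}\xi\|^2=1-\|P_{\lambda h}\xi\|^2$, these sets are closed by Lemma \ref{lem-distance}(2). They cover $\mathcal E$ by stability. Hence some $\mathcal E_n$ contains a closed ball of $\mathcal E$ of radius $r>0$, whose center can be taken of the form $\delta(y)$.

Choose $0<\lambda\leq1/n$ such that $8\lambda\|y\|(\|\delta(y)\|+r)\leq r\varepsilon/2$. Then choose $\eta>0$ such that $(2/\lambda+4\|y\|)\eta\leq r\varepsilon/2$. By Lemma \ref{key-lemma},
\begin{equation}\label{onE}
\|D(x)\xi\|^2\leq5\varepsilon\quad\text{for all }x\in\mathcal E\cap\Dom\delta\text{ with }\|x\|\leq1,\ \|\delta(x)\|\leq\eta.
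\end{equation}

Now let $x\in\Dom\delta$ be any self-adjoint contraction with $\|\delta(x)\|\leq\eta$, and put $x_T:=T^{-1}\int_0^T\alpha_t(x)\,dt$. Since $\alpha_t(x)-x=\delta(\int_0^t\alpha_s(x)\,ds)\in\mathcal E$, the estimate \eqref{onE} applies to $(x-x_T)/2$. By the mean ergodic theorem and \eqref{firstorder}, $D(x_T)\xi\to P_0D(x)\xi=0$ as $T\to\infty$. Therefore $\|D(x)\xi\|^2\leq20\varepsilon$.
\end{proof}

The estimate of Lemma \ref{lem-uniform} is in terms of the operator norm of $x$. To pass to the crossed product we need a quadratic estimate, which can be integrated.

\begin{lem}\label{lem-quadratic}
Assume that $\varphi$ is stable and let $\varepsilon>0$. There are $\eta>0$ and an $\alpha$-invariant $\psi\in M_*^+$ with $\psi(1)\leq\varepsilon$ such that
$$|\varphi(x^*x)-\varphi(xx^*)|\leq\psi(x^*x+xx^*)\quad\text{for all $x\in M$ with }\Sp(x)\subset(-\eta,\eta).$$
\end{lem}
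\begin{proof}
Fix a Schwartz function $k$ with $\hat k=1$ on $[-1,1]$, and put $k^\eta(t):=\eta k(\eta t)$. Define
$$T\colon M\to L^2(M),\qquad Tx:=D(\alpha_{k^\eta}(x))\xi.$$
For a contraction $x\in A$, we have $\|\alpha_{k^\eta}(x)\|\leq\|k\|_1$ and $\|\delta(\alpha_{k^\eta}(x))\|\leq\eta\|k'\|_1$. The map $T$ is continuous from the $\sigma$-weak topology to the weak topology. So by Lemma \ref{lem-uniform} and Kaplansky's theorem, we can fix $\eta$ such that $\|T\|\leq\kappa:=\varepsilon/2$. Theorem \ref{thm-GT} gives a positive functional $\chi$ on $M$ with $\chi(1)\leq2$ and
\begin{equation}\label{GT}
\|Tx\|^2\leq\kappa^2\chi(x^*x+xx^*),\quad x\in M.
\end{equation}

Since $T\alpha_t(x)=e^{\ri tL}Tx$, we may average $\chi\circ\alpha_t$ with an invariant mean on the discrete group $\R$ and assume that $\chi$ is invariant. Its normal part $\chi_n$ is then invariant as well. There is a net of projections $q_i\nearrow1$ on which the singular part of $\chi$ vanishes \cite[Theorem III.3.8]{Ta02}. Apply \eqref{GT} to $q_ixq_i$. The singular part contributes nothing, $q_ixq_i\to x$ $\ast$-strongly, and $T(q_ixq_i)\to Tx$ weakly. Hence \eqref{GT} holds with $\chi_n$ in place of $\chi$.

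If $\Sp(x)\subset(-\eta,\eta)$, then $Tx=x\xi-\xi x$. Since $\|x\xi\|^2=\varphi(x^*x)$ and $\|\xi x\|^2=\varphi(xx^*)$, we obtain
$$|\varphi(x^*x)-\varphi(xx^*)|\leq\|Tx\|\big(\|x\xi\|+\|\xi x\|\big)\leq\frac{\|Tx\|^2}{2\kappa}+\kappa\,\varphi(x^*x+xx^*).$$
Thus $\psi:=\kappa(\chi_n/2+\varphi)$ works.
\end{proof}

The covariant representation of $A$ in $N$ generates $N$. So the next proposition, applied in the GNS representation of $\varphi$, proves (1)$\Rightarrow$(2).

\begin{prop}\label{prop-trace}
Assume that $\varphi$ is stable and let $0<\varepsilon<1/4$. For every sufficiently short open interval $I$, there is a normal tracial state $\tau$ on $N_I$ such that
$$\|\varphi-\tau(p_I\,\cdot\,p_I)|_M\|\leq8\sqrt\varepsilon.$$
\end{prop}
\begin{proof}
Take $\eta$ and $\psi$ from Lemma \ref{lem-quadratic}, and let $|I|\leq\eta$. Realize $N$ by \eqref{realization} with $\mathcal H=L^2(M)$ and $H'=L$. For an invariant $\rho\in M_*^+$, we have $f(K)(\xi_\rho\otimes g)=\xi_\rho\otimes fg$. Hence
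$$\tilde\rho(y):=|I|^{-1}\langle y(\xi_\rho\otimes1_I),\xi_\rho\otimes1_I\rangle,\quad y\in N_I,$$
is a normal positive functional with $\tilde\rho(p_Ixp_I)=\rho(x)$ for all $x\in M$.

Let $\mathcal B$ be the linear span of all $f(K)xg(K)$ with $x\in A$ and $f,g\in C_c^\infty(I)$. It is $\sigma$-weakly dense in $N_I$ and convex, so it is $\sigma$-strongly$^*$ dense. By \eqref{kernel}, every $y\in\mathcal B$ has the form $y=\int a(t)e^{\ri tK}dt$, where $a$ is continuous and rapidly decreasing, and $\Sp(a(t))\subset(-\eta,\eta)$ for all $t$. For $g\in L^2(\R)$,
$$\big(y(\xi_\rho\otimes g)\big)(s)=g(s)\int e^{\ri ts}a(t)\xi_\rho\,dt.$$
Since $y=yp_I$, the last integral vanishes for almost every $s\notin I$. We apply Plancherel's theorem to $y$ and to $y^*=\int\alpha_t(a(-t)^*)e^{\ri tK}dt$. As $\rho$ is invariant, this gives
$$\tilde\rho(y^*y)=\frac{2\pi}{|I|}\int\rho(a(t)^*a(t))\,dt,\qquad\tilde\rho(yy^*)=\frac{2\pi}{|I|}\int\rho(a(t)a(t)^*)\,dt.$$
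We use these formulas for $\rho=\varphi$ and $\rho=\psi$. Integrating the inequality of Lemma \ref{lem-quadratic}, we get
$$|\tilde\varphi(y^*y)-\tilde\varphi(yy^*)|\leq\tilde\psi(y^*y+yy^*)$$
for all $y\in\mathcal B$, and by density for all $y\in N_I$.

Take $y=uc^{1/2}$, where $u\in N_I$ is unitary and $0\leq c\leq p_I$. Then $|\tilde\varphi(c)-\tilde\varphi(ucu^*)|\leq2\varepsilon$. The functional $\tilde\varphi-\tilde\varphi\circ\Ad(u)$ is hermitian and vanishes at $p_I$, so its norm is at most $4\varepsilon$. Let $\Xi\in L^2(N_I)^+$ be the vector of $\tilde\varphi$. By \eqref{PS}, $\|u\Xi u^*-\Xi\|\leq2\sqrt\varepsilon$ for every unitary $u\in N_I$. The element $\Xi_0$ of minimal norm in the closed convex hull of $\{u\Xi u^*\}_u$ is positive, commutes with $N_I$, and satisfies $\|\Xi_0-\Xi\|\leq2\sqrt\varepsilon<1$. Thus $\Xi_0/\|\Xi_0\|$ defines a normal tracial state $\tau$ with $\|\tau-\tilde\varphi\|\leq8\sqrt\varepsilon$. Since $\tilde\varphi(p_Ixp_I)=\varphi(x)$, the proof is complete.
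\end{proof}

\section{Proof of Theorem \ref{thmA}: (2)$\Rightarrow$(3), (3)$\Rightarrow$(4) and (4)$\Rightarrow$(1)}

\begin{proof}[{\bf Proof of Theorem \ref{thmA}: (2)$\Rightarrow$(3)}]
Condition (3) passes to norm limits of functionals, so we may assume that $\varphi=\tau(p\,\cdot\,p)$ is microcanonical, with $p=1_I(H)$. Let $f\in C_c^\infty(I)$ with $0\leq f\leq1$, and put $b:=f(H)$ and $\varphi_f:=\tau(b\,\cdot\,b)$. Then $\|\varphi-\varphi_f\|\leq2\tau(p-b)$, which tends to $0$ as $f\nearrow1_I$. It therefore suffices to prove (3) for $\varphi_f$.

For $x\in\Dom\delta$ and $y\in A$, we have
$$bxyb=(pxp)(byb)+p[b,x]yb,\qquad byxb=(byb)(pxp)+by[x,b]p.$$
Since $\tau$ is a trace, it follows that
$$\|x\varphi_f-\varphi_fx\|\leq2\|[b,x]\|\leq2\int|\check f(t)|\,\|\alpha_t(x)-x\|\,dt\leq2\|\delta(x)\|\int|t\check f(t)|\,dt.$$
This proves (3).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmA}: (3)$\Rightarrow$(4) and (4)$\Rightarrow$(1)}]
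Write $\alpha_t^h=\Ad(u_t)\circ\alpha_t$. Differentiating $\alpha_s(u_t)=u_s^*u_{s+t}$ at $s=0$, we see that $u_t\in\Dom\delta$ and
$$\delta(u_t)=\ri\big(u_t\alpha_t(h)-hu_t\big).$$
Hence $\|\delta(u_t)\|\leq2\|h\|$, uniformly in $t$. Since $\varphi$ is stationary, $\|\varphi\circ\alpha_t^h-\varphi\|=\|u_t\varphi-\varphi u_t\|$. So (3) implies (4). By Lemma \ref{lem-distance}(1), condition (4) implies that $d(h)\to0$ as $\|h\|\to0$, which gives (1).
\end{proof}

\section{Proofs of Theorem \ref{thmB} and Corollary \ref{corC}}

Both proofs rest on the case of a factorial crossed product.

\begin{prop}\label{prop-factor}
If $N$ is a factor, then $M$ has at most one stable normal state. Such a state is faithful and is $\beta$-KMS for some $\beta\in\R$.
\end{prop}
\begin{proof}
Suppose that a stable normal state exists. By Proposition \ref{prop-trace}, $N$ is semifinite, and its trace $\Tr$ is finite on $p_I$ for some open interval $I$. By uniqueness of the trace, $\Tr\circ\theta_r=c(r)\Tr$. The function $c(r)=\Tr(p_{I+r})/\Tr(p_I)$ is measurable and multiplicative, so $c(r)=e^{\beta r}$ for some $\beta\in\R$. In particular $\Tr(p_S)<\infty$ for every bounded Borel set $S$.

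For $x\in M_+$, the Radon measure $S\mapsto\Tr(p_Sx)$ is multiplied by $e^{\beta r}$ under translation by $r$. After normalizing $\Tr$, we thus obtain a faithful normal state $\rho$ on $M$ such that
\begin{equation}\label{scaled}
\Tr(g(K)x)=\rho(x)\int g(s)e^{\beta s}ds
\end{equation}
for all $x\in M$ and all bounded Borel functions $g$ with compact support. Every state $\tau(p_I\,\cdot\,p_I)|_M$ as in Proposition \ref{prop-trace} equals $\rho$. Hence every stable normal state equals $\rho$.

It remains to check the KMS condition. Let $x,y\in A$ have compact spectra. Write $\rho(y\alpha_t(x))=\int e^{\ri tE}d\mu(E)$, where $\mu$ is a complex measure carried by $\Sp(x)$. Choose $f\in C_c^\infty(\R)$ with $\int f(s)e^{\beta s}ds=1$, and $g\in C_c^\infty(\R)$ equal to $1$ near $\supp f-\Sp(x)$. By \eqref{kernel}, $f(K)x=f(K)xg(K)$. Using \eqref{scaled} twice, we get
\begin{align*}
\rho(xy)&=\Tr\big(yf(K)xg(K)\big)=\int\check f(t)\Tr\big(y\alpha_t(x)e^{\ri tK}g(K)\big)\,dt\\
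&=\iint f(s+E)g(s)e^{\beta s}\,ds\,d\mu(E)=\int e^{-\beta E}d\mu(E)=\rho(y\alpha_{\ri\beta}(x)).\qedhere
\end{align*}
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmB}}]
Assume first that $A$ is separable. Passing to the GNS representation of $F$ for the state $\tau(p\,\cdot\,p)$, we may assume that $F$ acts on a separable Hilbert space, that $p$ has central support $1$, and that $\tau$ is faithful. Let $\nu$ be the probability measure defined by $\tau$ on the center of $F$. The central decomposition gives covariant representations $(\pi_\gamma,H_\gamma)$ that generate factors $F_\gamma$, with $p=\int^\oplus1_I(H_\gamma)\,d\nu$. It also gives $\tau=\int\tau_\gamma\,d\nu$, where $\tau_\gamma$ is a normal tracial state on the corresponding corner of $F_\gamma$; see \cite[Part II]{Di81}. This proves the first assertion.

Now let $F$ be a factor. Realize $N$ inside $F\ovt L^\infty(\R)$ by \eqref{realization} with $H'=H$. A central element of $N$ commutes with $1\otimes L^\infty(\R)$ and with $N$, hence with $F\otimes1$. So the center $\mathcal Z(N)$ is a translation invariant von Neumann subalgebra of $1\otimes L^\infty(\R)$, and it is generated by the characters that it contains. We have $1\otimes e^{\ri ts}\in N$ if and only if $e^{\ri tH}\otimes1\in N$. Since $N^\theta=M\otimes1$, this holds if and only if $t\in\Lambda$. Therefore
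$$\mathcal Z(N)=\{1\otimes e^{\ri ts}\mid t\in\Lambda\}''.$$

If $\Lambda=\{0\}$, then $N$ is a factor. The state $\varphi$ is normal on $M$, and it is stable by Theorem \ref{thmA}. So item (1) follows from Proposition \ref{prop-factor}. Item (2) is immediate.

Suppose that $\Lambda=(2\pi/E_0)\Z$. Then $\mathcal Z(N)$ consists of the $E_0$-periodic functions. The projection $q:=1\otimes1_{[0,E_0)}\in N'$ has central support $1$, so
$$N\cong Nq=F\ovt L^\infty[0,E_0).$$
On this algebra $\theta_{E_0}$ fixes the center and $M\otimes1$, and it multiplies $e^{\ri tH}\otimes1$ by $e^{-\ri tE_0}$. It thus restricts to an automorphism $\theta'$ of $F$ with $\theta'|_M=\mathrm{id}$ and $\theta'(H)=H-E_0$. The factor $F$ is semifinite, so its trace satisfies $\Tr\circ\theta'=e^{\beta E_0}\Tr$ for some $\beta\in\R$.

The state $\varphi$ is a finite sum of multiples of the functionals $\varphi_S:=\Tr(1_S(H)\,\cdot\,)$, where $S=I\cap[mE_0,(m+1)E_0)$ and $m\in\Z$. Fix such an $S$ and put $e_n:=1_{S+nE_0}(H)=\theta'^n(e_0)$. Both $e:=\sum_ne_n$ and $H-H_0$ are bounded functions of $e^{2\pi\ri H/E_0}$, so they are invariant elements of $M$. If $x\in eMe$ satisfies $e^{\ri tH_0}xe^{-\ri tH_0}=e^{\ri tnE_0}x$, then $xe_0=e_nx$. Hence for $y\in eMe$,
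$$\varphi_S(yx)=\Tr(e_nxy)=e^{\beta nE_0}\varphi_S(xy).$$
Such elements $x$ span a $\sigma$-weakly dense $\ast$-subalgebra of $eMe$, so this is the KMS condition of item (3).
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{corC}}]
Let $\varphi$ be weakly mixing, and let $(\pi,H)$ be its GNS representation with cyclic vector $\Omega$. KMS states are stable. If $\varphi$ is pure and $0$ is isolated in the spectrum of $H$, then $\varphi$ is microcanonical, hence stable.

Conversely, assume that $\varphi$ is stable. Its support $e\in M$ is invariant and has central support $1$. The map $x\mapsto x\Omega$ is injective on $eMe$, so the only eigenoperators of $\alpha$ in $eMe$ are the multiples of $e$.

Suppose that $eMe\neq\C e$. The flow is ergodic on $eMe$, so its spectrum there equals its Connes spectrum and is a closed subgroup of $\R$. This subgroup is not discrete, since a periodic flow has a total set of eigenoperators. Hence it is $\R$, and $eNe=eMe\rtimes_\alpha\R$ is a factor. As $e$ has central support $1$, $N$ is a factor. By Proposition \ref{prop-factor}, $\varphi$ is a KMS state.

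Suppose that $eMe=\C e$. Then $\varphi$ is pure and $\pi$ is irreducible. Take $\eta$ and $\psi$ from Lemma \ref{lem-quadratic} with $\varepsilon=1/4$. If $0$ is not isolated in the spectrum of $H$, there is a unit vector $\zeta\perp\Omega$ with spectral support in $[-\eta/2,\eta/2]$. The rank one operator $x:=\langle\,\cdot\,,\Omega\rangle\zeta\in M$ satisfies $\Sp(x)\subset(-\eta,\eta)$, $\varphi(x^*x)=1$ and $\varphi(xx^*)=0$. Lemma \ref{lem-quadratic} then gives $1\leq2\psi(1)\leq1/2$, which is absurd.
\end{proof}

\section{Proofs of Theorem \ref{thmD} and Corollary \ref{corE}}

\begin{proof}[{\bf Proof of Theorem \ref{thmD}}]
The continuity points of an upper semicontinuous real function on a complete metric space form a dense $G_\delta$ set. Let $\mathcal G$ be the set of common continuity points of the functions $h\mapsto\|P_h\zeta\|$, where $\zeta$ runs over a countable dense $\mathbb Q[\ri]$-subspace of $L^2(M)$. By Lemma \ref{lem-distance}(2), $\mathcal G$ is a dense $G_\delta$ set. For $h\in\mathcal G$, polarization shows that $P_{h+k}\to P_h$ weakly as $\|k\|\to0$. The convergence is strong because these operators are projections. By Lemma \ref{lem-distance}(1), every normal $\alpha^h$-stationary state is therefore stable for $\alpha^h$. The first assertion now follows from Theorem \ref{thmA}.

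Assume that $N$ is a factor, so that $M\rtimes_{\alpha^h}\R$ is a factor for every $h$. Suppose that item (2) fails for some $h_0\in\mathcal G$. By Proposition \ref{prop-factor}, $\alpha^{h_0}$ has a normal KMS state. By Araki's theorem, so does every $\alpha^h$, including $\alpha$ itself.

Fix $h\in\mathcal G$. By Proposition \ref{prop-factor}, the normal KMS state of $\alpha^h$ is faithful and is its only normal stationary state. Let $\xi$ be its vector. Since $\ker L_h$ is spanned by positive vectors, $\ker L_h=\C\xi$. As $\xi$ is separating, $\alpha^h$ is ergodic on $M$. By the mean ergodic theorem, the time averages of a functional $\langle\,\cdot\,\xi,\zeta\rangle$ converge in norm to $\langle\,\cdot\,\xi,P_h\zeta\rangle=\langle\xi,\zeta\rangle\langle\,\cdot\,\xi,\xi\rangle$. These functionals are norm dense in $M_*$, so item (1) holds.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{corE}}]
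Let $M_j$ be the factor generated by $\omega_j$, and put $N_j:=M_j\rtimes_{\alpha^{(j)}}\R$ with unitaries $e^{\ri tK_j}$. The modular flow of $\omega_j$ is $\alpha^{(j)}_{-\beta_jt}$, and $\beta_j\neq0$ because $M_j$ is of type III. The Connes--Takesaki relative commutant theorem \cite[Theorem II.5.1]{CT77} gives $M_j'\cap N_j=\C$. With $M:=M_1\ovt M_2$, we get
\begin{equation}\label{relcomm}
M'\cap(N_1\ovt N_2)=\C.
\end{equation}
The crossed product $N$ is the subalgebra of $N_1\ovt N_2$ generated by $M$ and the unitaries $e^{\ri tK_1}\otimes e^{\ri tK_2}$. So it is a factor, and it suffices to exclude item (1) of Theorem \ref{thmD}.

A normal $\beta$-KMS state on $M$ would be faithful, with modular flow $\alpha_{-\beta t}$. By Connes' cocycle theorem, $\alpha^{(1)}_{\beta_1-\beta}\otimes\alpha^{(2)}_{\beta_2-\beta}$ would then be inner. By \eqref{relcomm}, the unitary $e^{\ri(\beta_1-\beta)K_1}\otimes e^{\ri(\beta_2-\beta)K_2}$ would lie in $M$. This forces $\beta_1=\beta=\beta_2$, contrary to the assumption.
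\end{proof}

\appendix
\section{Two examples on UHF algebras}\label{Examples}

\subsection*{A stable factor state that is disjoint from all KMS states}

Let $A=\bigotimes_{n\geq1}\M_2$ and $\alpha_t=\bigotimes_n\Ad\diag(1,e^{\ri3^nt})$. The flow has period $2\pi$. Its fixed point algebra is the diagonal, because a finite sum $\sum_n\epsilon_n3^n$ with $\epsilon_n\in\{0,\pm1\}$ vanishes only if all $\epsilon_n$ vanish. Let $E$ be the average over one period. Then $\|x-E(x)\|\leq\pi\|\delta(x)\|$. Every stationary state satisfies $\varphi=\varphi\circ E$, so it commutes with the diagonal. By Theorem \ref{thmA}(3), every stationary state is stable.

This applies to the Powers state with density $\diag(2/3,1/3)$ at each site, which is a factor state of type $\rm III_{1/2}$. On the other hand, the unique $\beta$-KMS state is the product Gibbs state. It is of type $\rm II_1$ for $\beta=0$. It is of type I for $\beta\neq0$, since $\sum_ne^{-|\beta|3^n}<\infty$.

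\subsection*{Strictly local perturbations do not suffice}

Let $A=\bigotimes_{\Z}\M_3$, with the product flow given by the one-site Hamiltonian $\diag(0,1,\sqrt2)$. Let $\varphi$ be the product state with one-site density $\diag(1/2,1/4,1/4)$. It is a stationary factor state and is not a KMS state.

Let $v$ be a matrix unit of frequency $1$ or $\sqrt2$, and let $v_n$ be its copy at the site $n$. The sequence $(v_n)_n$ is central in $M$. For every nonzero invariant projection $e\in M$, we have $\varphi(|ev_ne|^2)\to\varphi(e)\varphi(v^*v)>0$. Hence $1,\sqrt2\in\Gamma(\alpha)$, and $N$ is a factor. By Proposition \ref{prop-factor}, $\varphi$ is not stable.

Now let $h$ be supported in a finite set $S\subset\Z$, and let $H_S$ be the Hamiltonian of $S$. An eigenvalue $k+l\sqrt2$ of $H_S$ determines the integers $k$ and $l$. So the density of $\varphi$ on $S$ equals $G(H_S)$ for some continuous function $G>0$. Replace this density by the normalization of $G(H_S+\lambda h)$, and keep $\varphi$ outside $S$. The resulting states are $\alpha^{\lambda h}$-stationary and converge to $\varphi$ in norm as $\lambda\to0$. Thus $\varphi$ passes the test of stability for every strictly local $h$.

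\end{document}
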